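\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\d{\mathrm{d}}
\def\bsl{\backslash}
\def\tp{{}^t\!}
\def\fin{\mathrm{fin}}
\def\Shin{\mathrm{Shin}}
\def\bK{\mathbf{K}}
\def\bC{\mathbf{C}}
\def\bn{\mathbf{n}}
\def\bm{\mathbf{m}}
\def\bk{\boldsymbol{k}}
\def\fg{\mathfrak{g}}
\def\fH{\mathfrak{H}}
\def\fS{\mathfrak{S}}
\def\fI{\mathfrak{I}}
\def\cB{\mathcal{B}}
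\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}

\title[The dimension formula for Siegel cusp forms]{A short proof of the dimension formula for Siegel cusp forms of general degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wakatsuki's formula, which expresses the dimension of a space of Siegel cusp forms of degree $n$ through special values of Shintani zeta functions.
The proof covers the same groups and the same scalar and vector valued weights as his.
It uses no Arthur trace formula, no weighted orbital integrals and no classification of nilpotent orbits.
We let the weight tend to infinity in Godement's formula.
Poisson summation in one variable and integration by parts show that the elements $\gamma$ with $(\gamma-1)^2\neq0$ contribute less than any negative power of the weight.
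The other elements give the zeta values, and the error is zero because the dimension is a polynomial along an arithmetic progression of weights.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

This paper gives a new proof of the dimension formula for Siegel cusp forms of arbitrary degree.
For principal congruence subgroups of level at least three, the dimensions were found by Christian, Morita and Yamazaki in degree two \cite{Christian,Morita,Yamazaki} and by Tsushima in degree three \cite{Tsushima}.
In every degree, Shintani \cite{Shintani} evaluated the part of Godement's formula coming from the \emph{central unipotent} elements, those with $(\gamma-1)^2=0$.
The answer involves zeta functions of symmetric matrices.
Ibukiyama and Saito computed the relevant special values, and they were among those who conjectured that this part is the whole dimension (see \cite{IS}).

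Wakatsuki \cite{W} proved the conjecture, for vector valued weights as well.
He inserts a pseudo-coefficient in Arthur's invariant trace formula and exchanges it for a matrix coefficient.
He then proves that the unwanted weighted orbital integrals converge and vanish, by means of limit formulas, discrete series characters, the classification of nilpotent orbits and a computation of weight factors.
The extension to Hecke operators in \cite{KWY} rests on the same method, and we know of no other proof in general degree.

Our proof starts from the observation that no individual term has to vanish.
The dimension is a polynomial in the weight along an arithmetic progression, and the proposed formula is a rational function of the weight.
It therefore suffices to show that their difference decays rapidly as the weight grows.
This estimate is elementary, and it treats all the unwanted elements together, unipotent or not.

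\subsection{Dimension formula}\label{s11}

Let $G=\Sp(n)\subset\GL(2n)$ be the symplectic group of $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$.
Let $\A_\fin$ be the ring of finite adeles of $\Q$, and put $\bK_\fin=G(\widehat\Z)$.
For an open compact subgroup $K_0$ of $G(\A_\fin)$ with characteristic function $h_0$, put
\[
\Gamma=G(\Q)\cap(G(\R)K_0),\qquad
\iota(K_0)=\frac{[\bK_\fin:K_0\cap\bK_\fin]}{[K_0:K_0\cap\bK_\fin]},\qquad
w(x)=\int_{\bK_\fin}h_0(\kappa^{-1}x\kappa)\,\d\kappa,
\]
where $\vol(\bK_\fin)=1$.
The following hypothesis, which holds for neat groups, is in force throughout.

\begin{cond}\label{cond}
An element of $\Gamma$ is unipotent whenever one of its positive powers is unipotent.
\end{cond}

For $1\leq r\leq n$, let $V_r$ be the space of symmetric $r\times r$ matrices and $\Omega_r\subset V_r(\R)$ the positive definite cone.
For $x\in V_r$ and $h\in\GL(r)$ we write
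\[
\bn(x)=\begin{pmatrix}I_n&\diag(x,0)\\0&I_n\end{pmatrix},\qquad
\bm(h)=\diag(h,I_{n-r},\tp h^{-1},I_{n-r}).
\]
Let $\psi_\fin$ be the character of $\A_\fin$ with $\psi_\fin(x)=e^{-2\pi ix}$ for $x\in\Q$.
With $\vol(V_r(\widehat\Z))=1$, define two functions on $V_r(\A_\fin)$ by
\begin{equation}\label{phi}
\phi^*_{0,r}(x)=w(\bn(-2x)),\qquad
\phi_{0,r}(y)=2^{-\frac{r(r-1)}2}\int_{V_r(\A_\fin)}\phi_{0,r}^*(x)\,\psi_\fin(-\Tr xy)\,\d x .
\end{equation}
Both are locally constant, compactly supported, and invariant under $x\mapsto hx\,\tp h$ for $h\in\GL(r,\Z)$.
The Shintani zeta function is
\[
\zeta_\Shin(\phi_{0,r},s)=\sum_{T\in(V_r(\Q)\cap\Omega_r)/\GL(r,\Z)}\frac{\phi_{0,r}(T)}{|\mathrm{Aut}(T)|\,\det(T)^s},
\]
where $\mathrm{Aut}(T)$ is the stabilizer of $T$ in $\GL(r,\Z)$.
The series converges absolutely for $\Re s>\frac{r+1}2$, and it has a meromorphic continuation with no poles outside $\{1,\frac32,\dots,\frac{r+1}2\}$ (see \cite{Shintani,Yukie}).
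For $r=0$ the zeta function is understood to be $1$.

For scalar weights the formula reads as follows.

\begin{thm}[Wakatsuki]\label{t1}
Under Condition \ref{cond}, for every integer $k>n+1$,
\begin{align*}
\dim S_k(\Gamma)=\iota(K_0)\sum_{r=0}^n{}&\zeta_\Shin(\phi_{0,r},r-n)\prod_{j=1}^{n-r}\frac{(-1)^j(j-1)!}{(2j-1)!}\zeta(1-2j)\\
&\times2^{-2n+r}\prod_{t=1}^{n-r}\prod_{u=t+r}^n(2k-t-u).
\end{align*}
\end{thm}

We prove the general version, for all weights $k_1\geq\dots\geq k_n>n+1$, as Theorem \ref{main}.
That is the main theorem of \cite{W}, in its full range.

\subsection{Some remarks on the proof}

Twist the weight by $\det^\ell$, and let $g$ be a point of height $H$ in a Siegel set.
If $H$ is much larger than $\ell$, then Godement's kernel at $g$ is negligible, by Poisson summation along one root subgroup.
If $(\gamma-1)^2\neq0$, then integrality gives
\[
\|g^{-1}\gamma g-1\|^2\geq\|g^{-1}(\gamma-1)^2g\|\gg H^{-1}.
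\]
The term of $\gamma$ then oscillates with frequency $\gg\ell H^{-1/2}$, or is exponentially small.
So it is negligible on average if $H$ is much smaller than $\ell^2$.
The two ranges overlap, and we cut at $H=\ell^{3/2}$.
This argument occupies Section \ref{s3}, and it is the main new point.
Section \ref{s4} evaluates the central unipotent terms.
Section \ref{s5} proves the polynomial property and concludes.

Besides the basic properties of $\zeta_\Shin$ recalled above, we quote six classical results: Godement's formula, reduction theory, Siegel's volume formula, the Laplace transform of a zonal polynomial, the Baily--Borel theorem, and the $L^2$ existence theorem for $\bar\partial$.
No result of \cite{W} is assumed.
Nor do we assume Shintani's formula or the convergence of his zeta integrals.

Several ideas are borrowed.
The identity \eqref{zero} is \cite[Lemma 5.9]{W}, and Section \ref{s41} follows the treatment of vector valued weights in \cite{W}.
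Passing from large to small weights through a polynomial identity is also done there, and is credited to Ibukiyama.
For scalar weights and neat groups, the polynomial property goes back to the Riemann--Roch method (cf.\ \cite{Mumford,Tsushima}).
We obtain it from H\"ormander's use of the Koszul complex \cite{Hormander}.
The unfolding in Section \ref{s42} is Shintani's.
Removing singular terms by an invariant operator is a device of Selberg and Maass \cite{Maass}, and Hecke operators serve a similar purpose for theta integrals in \cite{Ichino}.
The kernel in large weight has been studied, with other aims, in \cite{CL,DK}.

\section{Preliminaries}\label{s2}

\subsection{Notation}

Let $\fH_n$ be the Siegel upper half space, with points $Z=X+iY$, and let $d=n(n+1)/2$.
We fix an irreducible polynomial representation $\rho$ of $\GL(n,\C)$ with highest weight $\bk=(k_1,\dots,k_n)$, where $k_n>n+1$.
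Its space carries a $\mathrm U(n)$-invariant inner product.
For $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in G(\R)$ put $(F|g)(Z)=\rho(CZ+D)^{-1}F(gZ)$.
The space $S_\rho(\Gamma)$ consists of the holomorphic $F$ such that $F|\gamma=F$ for $\gamma\in\Gamma$ and $\rho(Y^{1/2})F(Z)$ is bounded.
The boundedness is equivalent to the condition that only positive definite indices occur in the Fourier expansions of all $F|\delta$, $\delta\in G(\Q)$.
We write $S_k(\Gamma)$ when $\rho=\det^k$.
For an integer $\ell\geq0$, the representation $\rho_\ell=\rho\otimes\det^\ell$ has highest weight $\bk+\ell=(k_1+\ell,\dots,k_n+\ell)$.

Let $\bK_\infty=G(\R)\cap\mathrm O(2n)$.
The Lie algebra $\fg$ of $G$ consists of the matrices $X$ such that $XJ$ is symmetric.
Let $e_1,\dots,e_{2n}$ be the standard basis and $E=e_1\tp e_{n+1}$.
Then $\bn(t)=1+tE$ for $t\in V_1(\R)=\R$, and $EJ=e_1\tp e_1$.

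We use the Hilbert--Schmidt norm $\|x\|$.
On $G(\R)$ it satisfies $\|x^{-1}\|=\|x\|$.
Fix $\sigma>2d$ so large that
\[
\Xi(x)=\|x\|^{-\sigma}
\]
is integrable on $G(\R)$.
We have $\Xi(bxb')\asymp\Xi(x)$ for $b,b'$ in a compact set.

Implied constants may depend on $n$, $K_0$, $\rho$, on fixed auxiliary choices, and on an exponent $M$.
They do not depend on $\ell$ unless this is indicated.

\subsection{Haar measures}

On $V_r(\R)$ we use $\d x=\prod_{i\leq j}\d x_{ij}$.
The Haar measure on $G(\R)$ is the one whose image in $\fH_n$ is $\det(Y)^{-n-1}\d X\,\d Y$.
The Haar measure on $\GL(r,\R)$ is the one whose image under $h\mapsto y=\tp hh$ is $\det(y)^{-(r+1)/2}\d y$.
Siegel's formula \cite{Siegel} for the volume of $\Sp(m,\Z)\bsl\Sp(m,\R)$ is then
\begin{equation}\label{vol}
v_m=\prod_{j=1}^m\frac{\Gamma(j)\zeta(2j)}{\pi^j}=2^{m^2}\pi^{\frac{m(m+1)}2}\prod_{j=1}^m\frac{(-1)^j(j-1)!}{(2j-1)!}\zeta(1-2j),\qquad v_0=1.
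\end{equation}

Let $P_r$ be the stabilizer in $G$ of $W_r=\Q e_1+\dots+\Q e_r$.
It is the semidirect product of its unipotent radical $N_r$ and $\bm(\GL(r))\times\Sp(n-r)$, also over $\Z$.
Let $r\geq1$, and let $\Psi$ be a function on $P_r(\Z)\bsl G(\R)/\bK_\infty$ which is left invariant under $N_r(\R)\Sp(n-r,\R)$.
If $\Psi$ is non-negative or integrable, then
\begin{equation}\label{iwa}
\int_{P_r(\Z)\bsl G(\R)}\Psi(g)\,\d g=v_{n-r}\int_{\GL(r,\R)/\GL(r,\Z)}\Psi(\bm(h)^{-1})\,|\det h|^{2n-r+1}\,\d h.
\end{equation}
To see this, write
\[
Z=\begin{pmatrix}x+iy+qZ'\,\tp q&p+qZ'\\ \tp p+Z'\,\tp q&Z'\end{pmatrix},\qquad y=(\tp hh)^{-1}\in\Omega_r,\quad Z'\in\fH_{n-r}.
\]
The real matrices $x,p,q$ are coordinates on $N_r(\R)$ in which $N_r(\Z)$ has covolume $1$.
The measure on $\fH_n$ is the product of $\d x\,\d p\,\d q$, of $\det(y)^{-n-1}\d y$, and of the measure on $\fH_{n-r}$.

\subsection{Siegel sets}

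For $c>1$, the Siegel set $\fS_c$ consists of the products $g=ua\kappa$ of the following form.
The factor $\kappa$ lies in $\bK_\infty$.
The factor $u$ is $\bn(x)\bm(v)$, where $x\in V_n(\R)$, the matrix $v\in\GL(n,\R)$ is upper triangular unipotent, and the entries of both are bounded by $c$.
Finally $a=\bm(\diag(a_1,\dots,a_n))$ with $a_j/a_{j+1}\geq1/c$ and $a_n\geq1/c$.

Reduction theory \cite{Borel} says that $G(\Z)\fS_c=G(\R)$ for large $c$.
It also says that, for every $c$, the fibres of the map from $\fS_c$ to the quotient of $G(\R)$ by an arithmetic subgroup of $G(\Q)$ have bounded cardinality.
Fix a large $c$, and put
\[
\fS=\fS_c,\qquad H=H(g)=a_1^2,\qquad\Delta=\Delta(g)=\prod_{j=1}^na_j^{2(n+1-j)}.
\]
On $\fS$ the elements $a^{-1}ua$ are bounded, and
\begin{equation}\label{height}
H\gg1,\qquad\|g\|\ll H^{1/2},\qquad\|g^{-1}e_1\|=H^{-1/2},\qquad(ua)^{-1}\bn(t)ua=\bn(t/H).
\end{equation}
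Up to a constant, $\d g=\Delta^{-1}\d u\,\d\kappa\prod_j\d a_j/a_j$.
Since $1\ll a_j\ll a_1$ on $\fS$, this gives
\begin{equation}\label{int}
\int_\fS H^{-1}\Delta\,\d g<\infty .
\end{equation}

We need the following standard bound.

\begin{lem}\label{triv}
For $g\in\fS$ we have $\sum_{\gamma\in\Gamma}\Xi(g^{-1}\gamma g)\ll\Delta$.
\end{lem}
\begin{proof}
Let $U$ be the set of all $u'aa'\kappa'$, where $u'$ and $\kappa'$ are as in the definition of $\fS$ and $1\leq a_j'\leq2$.
Then $U\subset\fS_{2c}$, $\vol(U)\asymp\Delta^{-1}$, and $g^{-1}U$ lies in a fixed compact set.
Hence
\[
\Delta^{-1}\sum_{\gamma\in\Gamma}\Xi(g^{-1}\gamma g)\ll\int_{\fS_{2c}}\sum_{\gamma\in\Gamma}\Xi(g^{-1}\gamma y)\,\d y\ll\int_{G(\R)}\Xi(y)\,\d y.\qedhere
\]
\end{proof}

\subsection{Godement's formula}

For any real $2n\times2n$ matrix $x=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, put
\[
\alpha(x)=\tfrac12(A+D+iB-iC)=\tfrac12\begin{pmatrix}I_n&-iI_n\end{pmatrix}x\begin{pmatrix}I_n\\iI_n\end{pmatrix}.
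\]
The map $\alpha$ identifies $\bK_\infty$ with $\mathrm U(n)$, and $\alpha(\kappa x\kappa')=\alpha(\kappa)\alpha(x)\alpha(\kappa')$ for $\kappa,\kappa'\in\bK_\infty$.
Let $x\in G(\R)$ have singular values $e^{\pm t_j}$.
Then $\|x\|^2=2n+4\sum_j\sinh^2t_j$, and by the Cartan decomposition $\alpha(x)$ has singular values $\cosh t_j$.
Therefore
\begin{equation}\label{alpha}
\|\alpha(x)^{-1}\|\ll1,\qquad|\det\alpha(x)|^2\geq1+\tfrac14(\|x\|^2-2n).
\end{equation}
In particular $|\det\alpha(x)|\geq1$ and $|\det\alpha(x)|\gg\|x\|$.
Define
\[
c_\rho=2^{-n}(4\pi)^{-d}\prod_{1\leq t\leq u\leq n}(k_t+k_u-t-u),\qquad
f_\ell(x)=c_{\rho_\ell}\det\alpha(x)^{-\ell}\,\Tr\rho(\alpha(x)^{-1}).
\]
The function $f_\ell$ is invariant under conjugation by $\bK_\infty$, and $c_{\rho_\ell}\ll\ell^d$ for $\ell\geq1$.
Godement's formula \cite[Expos\'es 6 and 10]{Godement} computes the dimension as the integral of the reproducing kernel over the diagonal.
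For $k_n+\ell>2n$ it states that
\[
\dim S_{\rho_\ell}(\Gamma)=\int_{\Gamma\bsl G(\R)}\sum_{\gamma\in\Gamma}f_\ell(g^{-1}\gamma g)\,\d g .
\]
(One may equally use $\overline{f_\ell(x)}=f_\ell(x^{-1})$, which gives the same sum.)

Fix $N$ such that $K_0$ contains the principal congruence subgroup of level $N$ of $\bK_\fin$.
Let $\Gamma(N)$ be the corresponding subgroup of $G(\Z)$.
By strong approximation, $\iota(K_0)=[G(\Z):\Gamma(N)]/[\Gamma:\Gamma(N)]$.
For the same reason, $w|_{G(\Q)}$ is the average of the characteristic functions of the groups $\delta\Gamma\delta^{-1}$, $\delta\in G(\Z)/\Gamma(N)$.
For $S\subset G(\Q)$ put
\[
\cK_S(g)=\sum_{\gamma\in S}w(\gamma)f_\ell(g^{-1}\gamma g).
\]
Passing through the common cover $\Gamma(N)\bsl G(\R)$, we obtain
\begin{equation}\label{god}
\dim S_{\rho_\ell}(\Gamma)=\iota(K_0)\int_{G(\Z)\bsl G(\R)}\cK_{G(\Q)}(g)\,\d g .
\end{equation}
The finitely many groups $\delta\Gamma\delta^{-1}$ satisfy the same hypotheses as $\Gamma$.
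So the estimates proved below for sums over $\Gamma$ also hold for sums weighted by $w$.

\section{Reduction to central unipotent elements}\label{s3}

In this section we assume $\ell\geq\sigma+2$, and also $\ell\geq\sigma+M$ in statements involving an integer $M$.
Put
\[
\Pi=\{\gamma\in G(\Q)\mid(\gamma-1)^2=0\}.
\]
If $1+X\in\Pi$, then $X=\log(1+X)$ lies in $\fg$.
Its image is isotropic, since $\tp XJX=-JX^2=0$.
Thus $\Pi$ is the disjoint union of the sets
\[
\Pi_W=\{\gamma\in\Pi\mid(\gamma-1)\Q^{2n}=W\},
\]
where $W$ runs over the isotropic subspaces of $\Q^{2n}$.
The symmetry of $XJ$ shows that
\begin{equation}\label{PiW}
\Pi_{W_r}=\{\bn(x)\mid x\in V_r(\Q),\ \det x\neq0\}\quad(r\geq1),\qquad\Pi_{W_0}=\{1\}.
\end{equation}

\subsection{Sums along lines}

By a \emph{line} we mean a coset $\Lambda=\gamma\,\bn(N\Z)$ in $\Gamma$.
The lines partition $\Gamma$.
We write $\Xi_g(\Lambda)=\sum_{\gamma\in\Lambda}\Xi(g^{-1}\gamma g)$.

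\begin{lem}\label{line}
Let $g\in\fS$, let $\Lambda$ be a line, and let $b$ lie in a fixed compact subset of $G(\R)$.
For $M\geq2$ we have
\begin{gather}
\Xi(g^{-1}\gamma g)\ll H^{-1}\,\Xi_g(\Lambda)\qquad(\gamma\in\Lambda),\label{one}\\
\sum_{\gamma\in\Lambda}f_\ell(b^{-1}g^{-1}\gamma gb)\ll\ell^d(\ell/H)^M\,\Xi_g(\Lambda).\label{all}
\end{gather}
\end{lem}
\begin{proof}
Take $\gamma\in\Lambda$.
Put $x=(ua)^{-1}\gamma ua$ and $\varepsilon=N/H\ll1$.
By \eqref{height}, the elements of $g^{-1}\Lambda g$ are $\kappa^{-1}x\,\bn(j\varepsilon)\kappa$ with $j\in\Z$.
Comparing the sum with an integral, we get
\begin{equation}\label{cmp}
\Xi_g(\Lambda)\asymp H\int_\R\Xi(x\,\bn(t))\,\d t\gg H\,\Xi(x).
\end{equation}
This is \eqref{one}.

Put $x_t=(\kappa b)^{-1}x\,\bn(t)\kappa b$ and $F(t)=f_\ell(x_t)$.
The matrix $\alpha(x_t)$ is an affine function of $t$.
Its derivative has rank at most one, and is $O(\|x_t\|)$ because $xE=x\,\bn(t)E$.
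By \eqref{alpha}, each differentiation of $F$ therefore costs a factor $O(\ell\|x_t\|)$, so that
\begin{equation}\label{der}
F^{(j)}(t)\ll\ell^{d+j}\|x_t\|^j\,|\det\alpha(x_t)|^{-\ell}\ll\ell^{d+j}\,\Xi(x\,\bn(t))\qquad(0\leq j\leq M).
\end{equation}
The polynomial $\det\alpha(x_t)$ has degree at most one and no real zero.
Hence $F$ is a rational function with no pole in one of the two closed half planes bounded by $\R$.
It is $O(|t|^{-2})$ at infinity by \eqref{der}.
Cauchy's theorem gives
\begin{equation}\label{zero}
\int_\R F(t)\,\d t=0 .
\end{equation}
By Poisson summation and $M$ integrations by parts,
\[
\sum_{j\in\Z}F(j\varepsilon)=\varepsilon^{-1}\sum_{j\neq0}\widehat F(j/\varepsilon)\ll\varepsilon^{M-1}\int_\R|F^{(M)}(t)|\,\d t .
\]
Now \eqref{all} follows from \eqref{der} and \eqref{cmp}.
\end{proof}

\begin{lem}\label{types}
Every line $\Lambda$ has one of the following properties.
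\begin{itemize}
\item[(i)] $\Lambda\subset\Pi$, and a single $\Pi_W$ contains all but at most one element of $\Lambda$.
\item[(ii)] $\Lambda\cap\Pi$ is empty, or consists of one element $\gamma$ with $\gamma e_1\neq e_1$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that $\gamma=1+X\in\Lambda\cap\Pi$.
Then
\[
(\gamma\,\bn(t)-1)J=XJ+t\,(\gamma e_1)\,\tp e_1 .
\]
If $\gamma e_1\neq e_1$, then $\gamma e_1\notin\Q e_1$, as $\gamma$ is unipotent.
The displayed matrix is then not symmetric for $t\neq0$, and (ii) holds.

If $\gamma e_1=e_1$, then $XE=0$ and $EX=J\,\tp(XE)J^{-1}=0$.
So $\gamma\,\bn(t)-1=X+tE$ has square zero.
Let $W=X\Q^{2n}+\Q e_1$, and regard $XJ+te_1\tp e_1$ as an element of $\mathrm{Sym}^2W$.
Its determinant has degree at most one in $t$.
It is non-zero at $t=0$ if $e_1\in X\Q^{2n}$, and at $t=1$ otherwise.
Hence $X+tE$ has image $W$ for all but at most one $t$, and (i) holds.
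\end{proof}

These two lemmas settle the convergence of the central unipotent terms.

\begin{prop}\label{conv}
The functions $\cK_{G(\Q)}$ and $\sum_W|\cK_{\Pi_W}|$ are integrable on $G(\Z)\bsl G(\R)$.
\end{prop}
\begin{proof}
Let $g\in\fS$.
For each line $\Lambda$, Lemma \ref{types} gives
\[
\sum_W\Big|\sum_{\gamma\in\Lambda\cap\Pi_W}f_\ell(g^{-1}\gamma g)\Big|\leq\Big|\sum_{\gamma\in\Lambda}f_\ell(g^{-1}\gamma g)\Big|+2\sup_{\gamma\in\Lambda}|f_\ell(g^{-1}\gamma g)| .
\]
Since $f_\ell\ll_\ell\Xi$, the right side is $O_\ell(H^{-1}\Xi_g(\Lambda))$ by Lemma \ref{line} with $M=2$.
Sum over $\Lambda$ and use Lemma \ref{triv}.
Both functions are then $O_\ell(H^{-1}\Delta)$ on $\fS$, and \eqref{int} applies.
\end{proof}

\subsection{An oscillatory integral}

Fix $\eta\in C_c^\infty(G(\R))$ with integral $1$, and put
\[
\tilde f_\ell(x)=\int_{G(\R)}\eta(b)\,f_\ell(b^{-1}xb)\,\d b .
\]

\begin{lem}\label{osc}
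Let $x\neq1$ be conjugate in $G(\R)$ to an element of $\Gamma$, and let $\varepsilon=\min(1,\|x-1\|)$.
Then
\[
\tilde f_\ell(x)\ll\ell^d(\ell\varepsilon)^{-M}\,\Xi(x).
\]
\end{lem}
\begin{proof}
The characteristic polynomial of $x$ has integer coefficients, because $K_0$ is compact.
Below, $b$ ranges over a fixed compact neighbourhood of the support of $\eta$.

First let $\varepsilon<\varepsilon_0$, where $\varepsilon_0$ is a sufficiently small constant.
The characteristic polynomial is then that of the identity, so $x=\exp X$ with $X\in\fg(\R)$ nilpotent.
Put $X_b=b^{-1}Xb$.
We have $\|X_b\|\asymp\varepsilon$, and each derivative of $X_b$ in $b$ is $O(\varepsilon)$.
Near $0\in\fg(\R)$, the function $S(Y)=\log\det\alpha(\exp Y)$ is analytic, with $S(0)=0$ and $\Re S\geq0$.
Its linear part is $\Tr\alpha(Y)=\frac i2\Tr(JY)$.
With $\theta(b)=S(X_b)/\varepsilon$ we have
\[
\tilde f_\ell(x)=c_{\rho_\ell}\int_{G(\R)}e^{-\ell\varepsilon\theta(b)}\,\eta(b)\Tr\rho(\alpha(\exp X_b)^{-1})\,\d b .
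\]
Each derivative of $\theta$, and of the factor after the exponential, is bounded uniformly in $x$.

Regard $Y\in\fg(\R)$ as a left invariant vector field.
Then
\[
(Y\theta)(b)=\frac i{2\varepsilon}\Tr([J,X_b]Y)+O(\varepsilon\|Y\|).
\]
Now $[J,X_b]=J(X_b+\tp X_b)$ has norm $\sqrt2\,\|X_b\|$, since $\Tr X_b^2=0$.
Take for $Y$ the unit vector in the direction of $\tp\,[J,X_b]\in\fg(\R)$.
Then $|(Y\theta)(b)|\gg1$ if $\varepsilon_0$ is small.
Thus, for a fixed basis $(Y_j)$ of $\fg(\R)$, the vector field
\[
D=\Big(\sum_j|Y_j\theta|^2\Big)^{-1}\sum_j\overline{Y_j\theta}\;Y_j
\]
has coefficients with uniformly bounded derivatives of each order.
We have $De^{-\ell\varepsilon\theta}=-\ell\varepsilon\,e^{-\ell\varepsilon\theta}$ and $|e^{-\ell\varepsilon\theta}|\leq1$.
Integrating by parts $M$ times gives the claim, since $\Xi(x)\asymp1$.

Now let $\varepsilon\geq\varepsilon_0$, and put $y=b^{-1}xb$.
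We claim that $\|y\|^2-2n\gg1$.
If $x$ is unipotent, then $\Tr y=2n$, so $\|y\|^2-2n=\|y-1\|^2\gg1$.
Otherwise, by Condition \ref{cond}, some eigenvalue of $x$ is not a root of unity.
The spectral radius then exceeds $1$ by Kronecker's theorem.
It is bounded away from $1$, because only finitely many monic integer polynomials of degree $2n$ have all their roots in $|z|\leq2$.
The largest singular value of $y$ is at least the spectral radius, and the claim follows.

By \eqref{alpha}, there is now a constant $q>1$ with $|\det\alpha(y)|\geq q$.
Hence $f_\ell(y)\ll\ell^dq^{\sigma-\ell}\,\Xi(x)$, which is stronger than required.
\end{proof}

\subsection{Estimate of the remaining terms}

\begin{prop}\label{key}
For $g\in\fS$ and $M\geq2$,
\[
\sum_{\gamma\in\Gamma\smallsetminus\Pi}\tilde f_\ell(g^{-1}\gamma g)\ll\ell^{\,d+\frac32-\frac M4}\,H^{-1}\Delta .
\]
\end{prop}
\begin{proof}
The entries of the elements of $\Gamma$ have a common denominator.
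So the matrix $(\gamma-1)^2$ and the vector $(\gamma-1)e_1$ have norm $\gg1$ whenever they are non-zero.

Suppose that $H\leq\ell^{3/2}$.
For $\gamma\in\Gamma\smallsetminus\Pi$, we get from \eqref{height}
\[
\|g^{-1}\gamma g-1\|^2\geq\|g^{-1}(\gamma-1)^2g\|\geq\|g\|^{-2}\|(\gamma-1)^2\|\gg H^{-1}\geq\ell^{-3/2}.
\]
Thus $\ell\varepsilon\gg\ell^{1/4}$ in Lemma \ref{osc}.
By Lemma \ref{triv} the sum is $O(\ell^{d-M/4}\Delta)$.
This suffices, since $1\leq\ell^{3/2}H^{-1}$.

Suppose that $H>\ell^{3/2}$.
Only the lines $\Lambda$ of type (ii) in Lemma \ref{types} contribute.
By \eqref{all},
\[
\sum_{\gamma\in\Lambda}\tilde f_\ell(g^{-1}\gamma g)\ll\ell^d(\ell/H)^M\,\Xi_g(\Lambda)\leq\ell^{\,d+\frac32-\frac M2}H^{-1}\,\Xi_g(\Lambda).
\]
From this sum we must remove at most one term, and for that term $\gamma e_1\neq e_1$.
By \eqref{height},
\[
\|g^{-1}\gamma g-1\|\geq\frac{\|g^{-1}(\gamma-1)e_1\|}{\|g^{-1}e_1\|}\geq\frac{H^{1/2}}{\|g\|}\,\|(\gamma-1)e_1\|\gg1 .
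\]
So the removed term is $O(\ell^{d-M}H^{-1}\Xi_g(\Lambda))$, by Lemma \ref{osc} and \eqref{one}.
Summing over $\Lambda$ with Lemma \ref{triv} finishes the proof.
\end{proof}

\begin{prop}\label{asym}
The integrals
\[
\fI_r(\ell)=\int_{P_r(\Z)\bsl G(\R)}\cK_{\Pi_{W_r}}(g)\,\d g\qquad(0\leq r\leq n)
\]
converge absolutely.
For every $M$, as $\ell\to\infty$,
\[
\dim S_{\rho_\ell}(\Gamma)=\iota(K_0)\sum_{r=0}^n\fI_r(\ell)+O(\ell^{-M}).
\]
\end{prop}
\begin{proof}
The group $G(\Z)$ is transitive on the isotropic subspaces of $\Q^{2n}$ of each dimension.
By Proposition \ref{conv}, the integral of $\cK_\Pi$ over $G(\Z)\bsl G(\R)$ unfolds to $\sum_r\fI_r(\ell)$, with absolute convergence.

The function $\cK'=\cK_{G(\Q)}-\cK_\Pi$ is integrable as well.
By right invariance of the measure, it has the same integral as
\[
\int_{G(\R)}\eta(b)\,\cK'(gb)\,\d b=\sum_{\gamma\in G(\Q)\smallsetminus\Pi}w(\gamma)\tilde f_\ell(g^{-1}\gamma g).
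\]
By Proposition \ref{key} and \eqref{int}, that integral decays faster than any power of $\ell$.
Now use \eqref{god}.
\end{proof}

\section{Contributions of central unipotent elements}\label{s4}

\subsection{Weight factors}\label{s41}

Let $1\leq r\leq n$ and $s_r=n-\frac{r-1}2$.
For a partition $\lambda=(\lambda_1,\dots,\lambda_r)$, let $\Phi_\lambda$ be the zonal polynomial on $V_r$ normalized by $\Phi_\lambda(I_r)=1$.
Put
\[
\Gamma_{\Omega_r}(\lambda+s)=\pi^{\frac{r(r-1)}4}\prod_{j=1}^r\Gamma\Big(\lambda_j+s-\frac{j-1}2\Big).
\]
We use the following facts from \cite[Lemma XI.2.3 and Proposition XI.3.1]{FK}.
The $\Phi_\lambda$ are homogeneous of degree $|\lambda|$ and form a basis of the $\mathrm O(r)$-invariant polynomials.
Multiplication by $\det$ adds $1$ to each $\lambda_j$.
For $y\in V_r(\C)$ with $\Re y>0$, and for $\lambda_r+\Re s>\frac{r-1}2$,
\begin{equation}\label{lap}
\int_{\Omega_r}e^{-\Tr xy}\,\Phi_\lambda(x)\det(x)^{s-\frac{r+1}2}\,\d x=\Gamma_{\Omega_r}(\lambda+s)\det(y)^{-s}\,\Phi_\lambda(y^{-1}),
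\end{equation}
with absolute convergence.

Expand $\Tr\rho(\diag(x,I_{n-r}))=\sum_\lambda a_\lambda\Phi_\lambda(x)$.
Only partitions with $\lambda_r\geq k_n$ occur, as $\rho\otimes\det^{-k_n}$ is polynomial.
Define
\begin{align*}
\varphi_\rho^*(x)&=\Tr\rho\big(\diag((I_r-ix)^{-1},I_{n-r})\big)&&(x\in V_r(\R)),\\
\varphi_\rho(x)&=\sum_\lambda a_\lambda\frac{(2\pi)^{|\lambda|}}{\Gamma_{\Omega_r}(\lambda)}\,\Phi_\lambda(x)\det(x)^{-\frac{r+1}2}e^{-2\pi\Tr x}&&(x\in\Omega_r),
\end{align*}
and extend $\varphi_\rho$ by zero to $V_r(\R)$.
Formula \eqref{lap} gives
\begin{equation}\label{four}
\varphi_\rho^*(x)=\int_{V_r(\R)}\varphi_\rho(y)\,e^{2\pi i\Tr xy}\,\d y .
\end{equation}
It also gives, on the half plane $\Re s<k_n-\frac{r-1}2$, which contains $s_r$,
\begin{equation}\label{B}
\cB_{\rho,r}(s):=\int_{\Omega_r}\varphi_\rho(x)\det(x)^{-s}\,\d x=(2\pi)^{rs}\sum_\lambda a_\lambda\frac{\Gamma_{\Omega_r}(\lambda-s)}{\Gamma_{\Omega_r}(\lambda)} .
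\end{equation}
The weight factors of \cite[Section 5.7]{W} are
\begin{equation}\label{C}
\begin{aligned}
\bC(\bk,n,r)&=2^{(n-r)^2}\pi^{\frac{(n-r)(n-r+1)}2}\,c_\rho\,\cB_{\rho,r}(s_r)\qquad(1\leq r\leq n),\\
\bC(\bk,n,0)&=2^{n^2}\pi^d\,c_\rho\dim\rho .
\end{aligned}
\end{equation}

\begin{lem}\label{rat}
Let $0\leq r\leq n$.
\begin{itemize}
\item[(i)] There is a rational function, without poles on $[0,\infty)$, whose value at each integer $\ell\geq0$ is $\bC(\bk+\ell,n,r)$.
\item[(ii)] If $\rho=\det^k$, then $\bC(\bk,n,r)=2^{-2n+r}\prod_{t=1}^{n-r}\prod_{u=t+r}^n(2k-t-u)$.
\end{itemize}
\end{lem}
\begin{proof}
The case $r=0$ is immediate, so let $r\geq1$.
The factor $c_{\rho_\ell}$ is a polynomial in $\ell$.
Twisting by $\det^\ell$ replaces $\lambda$ by $\lambda+\ell$ and keeps the coefficients $a_\lambda$.
We have
\[
\frac{\Gamma_{\Omega_r}(\lambda+\ell-s_r)}{\Gamma_{\Omega_r}(\lambda+\ell)}=\prod_{j=1}^r\frac{\Gamma(\lambda_{r+1-j}+\ell-n+\frac{j-1}2)}{\Gamma(\lambda_j+\ell-\frac{j-1}2)} .
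\]
In each quotient the two arguments differ by an integer and are positive for real $\ell\geq0$.
This proves (i).

For $\rho=\det^k$, only $\lambda=(k,\dots,k)$ occurs, with $a_\lambda=1$.
At $\ell=0$ the $j$-th quotient is $2^{n-j+1}\prod_{u-t=j-1}(2k-t-u)^{-1}$, where $1\leq t\leq u\leq n$.
These cancel the factors of $c_\rho$ with $u-t<r$.
Collecting the powers of $2$ and $\pi$ gives (ii).
\end{proof}

\subsection{Zeta integrals}\label{s42}

Identify $\GL(r,\R)/\GL(r,\Z)$ with the space of lattices $L=h\Z^r$ in $\R^r$.
For a function $\Psi$ on this space, put
\[
Z(\Psi,s)=\int_{\GL(r,\R)/\GL(r,\Z)}\Psi(h)\,|\det h|^{2s}\,\d h .
\]
Fix a prime $p$, and define a Hecke operator by
\[
(\cT\Psi)(L)=\sum_{j=0}^r(-1)^jp^{\frac{j(j-1)}2}\sum_{\substack{pL\subset L'\subset L\\ [L:L']=p^j}}\Psi(L').
\]
The inner sum has $\binom rj_p$ terms, so it multiplies $Z(\Psi,s)$ by $\binom rj_p\,p^{-2js}$.
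The $q$-binomial theorem now shows that
\begin{equation}\label{hecke}
Z(\cT\Psi,s)=\beta(s)Z(\Psi,s),\qquad\beta(s)=\prod_{j=0}^{r-1}(1-p^{j-2s}).
\end{equation}
Here the left side converges absolutely whenever $Z(\Psi,s)$ does.

Let $\ell\geq\sigma+2$, and put
\[
\Theta(h)=\sum_{x\in V_r(\Q)}\phi_{0,r}^*(x)\,\varphi_{\rho_\ell}^*(hx\,\tp h).
\]
The series converges absolutely, since $\varphi_{\rho_\ell}^*(x)\ll_\ell(1+\|x\|)^{-\ell}$.
Let $\Theta^0$ be the subseries over $\det x\neq0$.

\begin{lem}\label{kill}
We have $\cT\Theta=\cT\Theta^0$.
\end{lem}
\begin{proof}
Write $\Theta(L)=\sum_\xi\phi(\xi,L)\varphi_{\rho_\ell}^*(\xi)$, where $\phi(\xi,h\Z^r)=\phi_{0,r}^*(h^{-1}\xi\,\tp h^{-1})$.
The index $\xi$ runs over $hV_r(\Q)\,\tp h$, and this set is the same for all sublattices $L'$ of finite index in $L$.
We must show that $\cT$ annihilates $\phi(\xi,\cdot)$ when $\xi$ is singular.

Choose a hyperplane $U$, rational with respect to $L$, which contains the image of $\xi$.
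A basis of $L'\cap U$ extends to a basis of $L'$.
In that basis $\xi$ has the form $\diag(x',0)$, where $x'$ depends only on the basis of $L'\cap U$.
Hence $\phi(\xi,L')$ depends only on $L'\cap U$.

For $pL\subset L'\subset L$, the lattice $L'\cap U$ is determined by $B=(L'/pL)\cap\overline U$, where $\overline U$ is the image of $L\cap U$ in $L/pL$.
Fix $B\subset\overline U$, of codimension $j\geq1$ in $L/pL$.
The subspaces which meet $\overline U$ exactly in $B$ are $B$ itself and $p^{j-1}$ subspaces of codimension $j-1$.
Their total weight in $\cT$ is
\[
(-1)^jp^{\frac{j(j-1)}2}+p^{j-1}(-1)^{j-1}p^{\frac{(j-1)(j-2)}2}=0.\qedhere
\]
\end{proof}

\begin{prop}\label{central}
For $0\leq r\leq n$ and $\ell\geq\sigma+2$,
\[
\fI_r(\ell)=\zeta_\Shin(\phi_{0,r},r-n)\,\bC(\bk+\ell,n,r)\prod_{j=1}^{n-r}\frac{(-1)^j(j-1)!}{(2j-1)!}\zeta(1-2j).
\]
\end{prop}
\begin{proof}
We have $\fI_0(\ell)=v_nc_{\rho_\ell}\dim\rho$, and \eqref{vol} settles this case.
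Let $r\geq1$.
The group $N_r\Sp(n-r)$ centralizes $\bn(V_r)$, and $f_\ell(\bn(-2x))=c_{\rho_\ell}\varphi_{\rho_\ell}^*(x)$.
So \eqref{PiW} and \eqref{iwa} give
\begin{equation}\label{unf}
\fI_r(\ell)=v_{n-r}\,c_{\rho_\ell}\,Z(\Theta^0,s_r).
\end{equation}
The integral $Z(\Theta^0,s_r)$ converges absolutely by Proposition \ref{asym}.

Fourier inversion turns \eqref{phi} into $\phi_{0,r}^*(x)=\int\phi_{0,r}(y)\psi_\fin(\Tr xy)\,\d y$.
The function $\varphi_{\rho_\ell}$ is continuous and decays exponentially.
Hence \eqref{four} and Poisson summation give
\[
\Theta(h)=|\det h|^{-r-1}\sum_{T\in V_r(\Q)\cap\Omega_r}\phi_{0,r}(T)\,\varphi_{\rho_\ell}(\tp h^{-1}Th^{-1}).
\]
Collect the $T$ into $\GL(r,\Z)$-orbits, unfold, and substitute $y=\tp h^{-1}Th^{-1}$.
For $\Re s<0$ this yields, with absolute convergence,
\[
Z(\Theta,s)=\cB_{\rho_\ell,r}(s)\,\zeta_\Shin(\phi_{0,r},\tfrac{r+1}2-s).
\]

By Lemma \ref{kill}, the integral $Z(\cT\Theta,s)=Z(\cT\Theta^0,s)$ thus converges absolutely both for $\Re s<0$ and at $s=s_r$.
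It therefore converges on the whole half plane $\Re s\leq s_r$, is continuous there, and is holomorphic in the interior.
Apply \eqref{hecke} to $\Theta$ for $\Re s<0$, continue analytically, and let $s\to s_r$.
Comparing with \eqref{hecke} for $\Theta^0$ at $s_r$, we find
\[
\beta(s_r)\,Z(\Theta^0,s_r)=\beta(s_r)\,\cB_{\rho_\ell,r}(s_r)\,\zeta_\Shin(\phi_{0,r},r-n).
\]
Here $\beta(s_r)\neq0$, because $2s_r\geq r+1$.
The proposition follows from \eqref{unf}, \eqref{vol} and \eqref{C}.
\end{proof}

\section{Dimension formula for all weights with $k_n>n+1$}\label{s5}

\subsection{Polynomial dependence on the weight}

By Condition \ref{cond}, the group $\Gamma$ is torsion-free.
So $\cX=\Gamma\bsl\fH_n$ is a complex manifold.
The invariant K\"ahler form $\omega=-i\partial\bar\partial\log\det Y$ makes it complete and of finite volume.
In this section, a Siegel set means the image of some $\fS_c$ in $\fH_n$.
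On such a set $Y$ is bounded below by a positive multiple of $I_n$.
Finitely many $G(\Q)$-translates of a large Siegel set cover $\cX$.
We quote two classical theorems.

\smallskip
\noindent
(A) \emph{The $L^2$ existence theorem} of Andreotti--Vesentini and H\"ormander (see \cite[Th\'eor\`eme 4.1]{Demailly}).
Let $(\cX,\omega)$ be a complete K\"ahler manifold with canonical bundle $K_\cX$.
Let $\cF$ be a hermitian holomorphic vector bundle whose curvature is at least $\omega\otimes\mathrm{id}$ in the sense of Nakano.
For $q\geq1$, every $\bar\partial$-closed $L^2$ form of type $(0,q)$ with values in $K_\cX\otimes\cF$ is $\bar\partial$ of an $L^2$ form.

\smallskip
\noindent
(B) \emph{The Baily--Borel theorem} \cite{BB}.
For some $m\geq1$ there are modular forms $\vartheta_1,\dots,\vartheta_R$ of weight $\det^m$ for $\Gamma$ with no common zero on the Satake compactification of $\cX$.

\smallskip
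Put $\vartheta=(\vartheta_1,\dots,\vartheta_R)$, and for $\delta\in G(\Q)$ let $\vartheta^\delta=\vartheta|\delta$, taken in weight $\det^m$.
On every Siegel set we have
\begin{equation}\label{theta}
\|\vartheta^\delta\|\asymp1,\qquad\|\d\vartheta^\delta\|_\omega\ll1 .
\end{equation}
Indeed, a modular form is bounded on each region $Y\geq\varepsilon I_n$.
One such region contains all the $\omega$-balls of radius $1$ centred in the Siegel set.
This gives the first upper bound, and Cauchy's estimate on these balls gives the second.
Moreover, every sequence in the Siegel set has a subsequence along which $\vartheta^\delta$ tends to a value of $\vartheta^\delta$ or of one of its iterated Siegel $\Phi$-images.
That value is non-zero by (B), which gives the lower bound.

\begin{prop}\label{poly}
The function $j\mapsto\dim S_{\rho_{jm}}(\Gamma)$ is a polynomial on the set of all integers $j\geq0$.
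\end{prop}
\begin{proof}
Let $\cE(\rho)$ be the bundle on $\cX$ whose sections are the functions of weight $\rho$, with metric $\langle\rho(Y)F,F\rangle$.
The line bundle $\cL=\cE(\det)$ has curvature $\omega$.
We have $K_\cX\cong\cL^{n+1}$, isometrically up to a constant.
Let $\cE_j$ be the bundle $\cE(\rho)\otimes\cL^{jm}$ with the modified metric
\[
\langle\rho(Y)F,F\rangle\,\|\vartheta\|^{-2j}.
\]
Let $\mathcal A_j^q$ be the space of $\cE_j$-valued $(0,q)$-forms $u$ such that $u$ and the distribution $\bar\partial u$ are $L^2$.

\smallskip
\emph{Step 1. The complex $(\mathcal A_j^\bullet,\bar\partial)$ is exact in positive degrees.}
For the standard representation the metric is the matrix $Y$, whose entries are pluriharmonic.
In linear coordinates $z_a$ on $\fH_n$, its curvature tensor is therefore $Y^{-1}(\bar\partial_bY)Y^{-1}(\partial_aY)$.
The Nakano form takes a family of vectors $(u_a)$ to $\langle Y^{-1}v,v\rangle\geq0$, where $v=\sum_a(\partial_aY)u_a$.
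Nakano semipositivity passes to tensor products and to orthogonal holomorphic summands.
Hence $\cE(\rho')$ is semipositive for every polynomial representation $\rho'$.
Since $k_n\geq n+2$, we may take $\rho'=\rho\otimes\det^{-n-2}$.
The metric $\|\vartheta\|^{-2}$ on $\cL^m$ has curvature $i\partial\bar\partial\log\|\vartheta\|^2\geq0$.
So (A) applies to
\[
\cE_j\cong K_\cX\otimes\cL\otimes\cE(\rho')\otimes(\cL^m,\|\vartheta\|^{-2})^{\otimes j}.
\]

\smallskip
\emph{Step 2. Its cohomology in degree zero is $S_{\rho_{jm}}(\Gamma)$.}
By \eqref{theta}, and since $\det Y\gg1$ on Siegel sets, a cusp form is a bounded section of $\cE_j$.
Hence it is $L^2$.

Conversely, let $F$ be a holomorphic $L^2$ section, and let $\delta\in G(\Q)$.
On a Siegel set we have $\langle\rho(Y)v,v\rangle\gg\det(Y)^{n+1}\|v\|^2$.
By \eqref{theta}, the function $F|\delta$, taken in weight $\rho_{jm}$, is then square integrable for $\d X\,\d Y$ on every Siegel set.
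Suppose that $T\in V_n(\Q)$ occurs in its Fourier expansion.
By Parseval's identity, $e^{-4\pi\Tr TY}$ is integrable over the set of imaginary parts of a large Siegel set.
This set has interior points and is stable under increasing the entry $Y_{11}$.
Hence $T_{11}>0$.
Replacing $\delta$ by $\delta\,\bm(h)$ with $h\in\GL(n,\Q)$, we get $\tp vTv>0$ for all non-zero $v\in\Q^n$.
As $T$ is rational, it is positive definite.
Thus $F$ is a cusp form.

\smallskip
\emph{Step 3. The Koszul complex.}
Consider the finite double complex $\bigwedge^j\C^R\otimes\mathcal A_j^q$, whose differentials are $\bar\partial$ and exterior multiplication by $\vartheta$.
The vector $\overline\vartheta/\|\vartheta\|^2$ is a smooth section of $(\cL^{-m})^{\oplus R}$.
Both it and $\vartheta$ have norm $1$ in the modified metrics, and its $\bar\partial$ is bounded by \eqref{theta}.
Contraction with this vector therefore preserves the double complex, and it is a contracting homotopy for $\vartheta\wedge$.
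So the total complex is exact.
By Steps 1 and 2, the complex with terms $\bigwedge^j\C^R\otimes S_{\rho_{jm}}(\Gamma)$ is exact too.
Hence
\[
\sum_{j=0}^R(-1)^j\binom Rj\dim S_{\rho_{jm}}(\Gamma)=0 .
\]
The numbers $m$ and $R$ do not depend on $\rho$, so we may replace $\rho$ by any $\rho_{j'm}$ with $j'\geq0$.
Thus the $R$-th difference of our function vanishes on all integers $j'\geq0$.
\end{proof}

\subsection{Main theorem}

We can now prove \cite[Theorem 5.17]{W}.

\begin{thm}[Wakatsuki]\label{main}
Let $K_0$ be an open compact subgroup of $G(\A_\fin)$ such that $\Gamma=G(\Q)\cap(G(\R)K_0)$ satisfies Condition \ref{cond}.
Let $\rho$ be an irreducible polynomial representation of $\GL(n,\C)$ whose highest weight $\bk=(k_1,\dots,k_n)$ satisfies $k_n>n+1$.
With $\bC(\bk,n,r)$ as in \eqref{C},
\begin{multline*}
\dim S_\rho(\Gamma)=\frac{[\bK_\fin:K_0\cap\bK_\fin]}{[K_0:K_0\cap\bK_\fin]}\\
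\times\sum_{r=0}^n\zeta_\Shin(\phi_{0,r},r-n)\,\bC(\bk,n,r)\prod_{j=1}^{n-r}\frac{(-1)^j(j-1)!}{(2j-1)!}\zeta(1-2j).
\end{multline*}
\end{thm}
\begin{proof}
Let $Q(\ell)$ be the difference of the two sides for the representation $\rho_\ell$.
By Proposition \ref{poly} and Lemma \ref{rat} (i), on the set $\{0,m,2m,\dots\}$ the function $Q$ agrees with a rational function having no pole on $[0,\infty)$.
By Propositions \ref{asym} and \ref{central}, $Q(\ell)=O(\ell^{-M})$ for every $M$ as $\ell\to\infty$.
The rational function is therefore zero, and $Q(0)=0$.
\end{proof}

Theorem \ref{t1} is the case $\rho=\det^k$, by Lemma \ref{rat} (ii).

\begin{thebibliography}{99}

\bibitem{BB} W. L. Baily, Jr. and A. Borel, Compactification of arithmetic quotients of bounded symmetric domains, Ann. of Math. (2) 84 (1966), 442--528.

\bibitem{Borel} A. Borel, Introduction aux groupes arithm\'etiques, Hermann, Paris, 1969.

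\bibitem{Christian} U. Christian, Berechnung des Ranges der Schar der Spitzenformen zur Modulgruppe zweiten Grades und Stufe $q>2$, J. Reine Angew. Math. 277 (1975), 130--154.

\bibitem{CL} J. W. Cogdell and W. Luo, The Bergman kernel and mass equidistribution on the Siegel modular variety $\Sp_{2n}(\Z)\bsl\fH_n$, Forum Math. 23 (2011), 141--159.

\bibitem{DK} S. Das and H. Krishna, Bounds for the Bergman kernel and the sup-norm of holomorphic Siegel cusp forms, arXiv:2206.02190.

\bibitem{Demailly} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 457--511.

\bibitem{FK} J. Faraut and A. Kor\'anyi, Analysis on symmetric cones, Oxford University Press, 1994.

\bibitem{Godement} R. Godement, Expos\'es 5--10, in: Fonctions automorphes, S\'eminaire Henri Cartan 10 (1957/58).

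\bibitem{Hormander} L. H\"ormander, Generators for some rings of analytic functions, Bull. Amer. Math. Soc. 73 (1967), 943--949.

\bibitem{IS} T. Ibukiyama and H. Saito, On zeta functions associated to symmetric matrices, II: Functional equations and special values, Nagoya Math. J. 208 (2012), 265--316.

\bibitem{Ichino} A. Ichino, On the regularized Siegel--Weil formula, J. Reine Angew. Math. 539 (2001), 201--234.

\bibitem{KWY} H. H. Kim, S. Wakatsuki and T. Yamauchi, Equidistribution theorems for holomorphic Siegel cusp forms of general degree: the level aspect, arXiv:2106.07811.

\bibitem{Maass} H. Maass, Siegel's modular forms and Dirichlet series, Lecture Notes in Math. 216, Springer, 1971.

\bibitem{Morita} Y. Morita, An explicit formula for the dimension of spaces of Siegel modular forms of degree two, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 21 (1974), 167--248.

\bibitem{Mumford} D. Mumford, Hirzebruch's proportionality theorem in the non-compact case, Invent. Math. 42 (1977), 239--272.

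\bibitem{Shintani} T. Shintani, On zeta-functions associated with the vector space of quadratic forms, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 22 (1975), 25--65.

\bibitem{Siegel} C. L. Siegel, Symplectic geometry, Amer. J. Math. 65 (1943), 1--86.

\bibitem{Tsushima} R. Tsushima, A formula for the dimension of spaces of Siegel cusp forms of degree three, Amer. J. Math. 102 (1980), 937--977.

\bibitem{W} S. Wakatsuki, The dimensions of spaces of Siegel cusp forms of general degree, Adv. Math. 340 (2018), 1012--1066. Numbers refer to the preprint arXiv:1602.05676.

\bibitem{Yamazaki} T. Yamazaki, On Siegel modular forms of degree two, Amer. J. Math. 98 (1976), 39--53.

\bibitem{Yukie} A. Yukie, Shintani zeta functions, London Math. Soc. Lecture Note Ser. 183, Cambridge University Press, 1993.

\end{thebibliography}

\end{document}
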